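\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem*{hypo}{Hypothesis}
\newtheorem*{alt}{Alternative}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{The critical size of volatility jumps\\ in noisy rough and multifractal models}
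\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which volatility jumps can be detected from $n$ noisy prices when log-volatility is Gaussian with Hurst index $H=O(1/\log n)$, including the multifractal case $H=0$. There is a phase transition at an explicit jump size that does not shrink with $n$. Above it, a multiscale test detects and locates a jump without knowledge of the model parameters, allowing for leverage, price jumps and dependent noise. Below it, no consistent test or estimator of the jump time exists, even if the alternative adds an entire independent It\^o semimartingale to the log-variance. For $H=0$ and intermittency $\gamma^2$, the critical jump of the log-variance is $\sqrt2\,\pi\gamma$. A continuous record without noise does not lower this value, and we give the exact Lebesgue decomposition of its law.

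\medskip\noindent
\emph{Keywords:} change-point analysis, Gaussian multiplicative chaos, market microstructure, rough volatility, volatility jump. \emph{MSC:} 62M10, 62G10, 60G57.
\end{abstract}

\section{Introduction}\label{sec:1}

Whether and when volatility jumps is a basic question in the statistics of high-frequency data; see \citet{JT10} and \citet{TT11}. It is a change-point problem for a latent process, and its difficulty depends on how fast that process may move without jumping. \citet{BJV17} find the minimax detection rate when volatility has a fixed regularity exponent $\mathfrak a>0$ and prices are observed exactly. For prices with microstructure noise, \citet{BM19} construct a Gumbel test which detects every jump of fixed size, however small $\mathfrak a$ is. Its rate is close to $n^{-\mathfrak a/(4\mathfrak a+2)}$, which they conjecture to be optimal.

Estimated exponents are very small. \citet{GJR18} find Hurst indices near $0.1$, and \citet{WMB22} find values close to zero for individual stocks. For $\mathfrak a=0.1$ and $n=30{,}000$, the rate above equals $0.65$. Asymptotics in which it vanishes say little about such data, and they do not cover multifractal volatility, where $\mathfrak a=0$. We ask whether a volatility jump can be told apart from roughness of this order.

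We consider a log-price and observations
\begin{equation}\label{model}
X_t=X_0+X^c_t+A_t,\qquad Y_{i/n}=X_{i/n}+\varepsilon_i,\quad i=0,\dots,n.
\end{equation}
The process $A$ contains drift and price jumps, and $X^c$ is a continuous local martingale with
\begin{equation}\label{clock}
\langle X^c\rangle_t=\Lambda([0,t]),\qquad \Lambda(dt)=e^{S_t}M(dt).
\end{equation}
Here $M$ is the log-normal volatility measure of \citet{WMB22}, with Hurst index $H$ and intermittency $\gamma^2$. For $H>0$ it is a rough volatility model. For $H=0$ it is the clock of the multifractal random walk of \citet{BDM01}. The jumps of the c\`adl\`ag process $S$ are the jumps of the log-variance. We let $H\log n\to c\in[0,\infty)$. The example above corresponds to $c\approx1$.

Our main result is that detectability changes abruptly at the jump size
\begin{equation}\label{critical}
\delta_*=\pi\gamma\bigg(\frac{2u_*}{\int_0^{u_*}e^{2cs}\,ds}\bigg)^{1/2},
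\qquad\text{where }u_*\text{ solves}\quad 2u_*+\frac{\gamma^2}{2}\int_0^{u_*}e^{-2cs}\,ds=1 .
\end{equation}
\begin{enumerate}
\item[(1)] Jumps larger than $\delta_*$ are detected and located by a procedure which does not use $\gamma$, $H$ or the law of the noise (Theorem \ref{thm:upper}, Proposition \ref{prop:cp}).
\item[(2)] If $S$ is any independent It\^o semimartingale with jumps smaller than $\delta_*$, and the noise is Gaussian, no test separates it consistently from $S\equiv0$. None of its jump times can be estimated consistently (Theorem \ref{thm:lower}, Proposition \ref{prop:cp}).
\item[(3)] For $H=0$ we have $\delta_*=\sqrt2\,\pi\gamma$. The law of $\Lambda$ is absolutely continuous with respect to that of $M$ on the event that all jumps are smaller than $\delta_*$, and singular on its complement (Theorem \ref{thm:cont}). No sampling scheme can therefore reveal a subcritical jump with certainty.
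\end{enumerate}

Other work on volatility jumps under noise includes \citet{BW18}, who test at the times of price jumps, and \citet{LSZ}. \citet{BR26} obtain sharp constants for testing constant volatility. \citet{CT25} test semimartingale against rough volatility, and \citet{ZBM26} test multifractal against rough volatility. We know of no earlier result on the detectability of volatility jumps at, or asymptotically close to, $H=0$.

Several of our tools have antecedents. \citet{Sha16} shows that a random shift of a Gaussian field is absolutely continuous exactly when an associated multiplicative chaos is subcritical. Once the relevant covariance has been computed, this and \citet{Kah85} account for the absolute continuity in (3) for a single uniformly placed jump. A threshold of the same kind occurs for paths on a tree in \citet{ACHZ08}. To treat general semimartingales we work under the rooted measure, as in \citet{Ber17}, and use the fractional moment and change of measure method of \citet{DGLT09}. A log-correlated field can be recovered by averaging logarithms of its chaos \citep{BSS23,Vih24}. We need a version for noisy prices which is uniform over locations and scales. Finally, our statistic is a weighted Hilbert transform, whose use for measuring jumps goes back to \citet{Luk20}.

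Section \ref{sec:2} states the model and hypotheses, and Section \ref{sec:3} constructs the test. The results are in Section \ref{sec:4}. Section \ref{sec:5} evaluates the threshold, and Section \ref{sec:6} contains the proofs.

\section{Testing problem and theoretical setup}\label{sec:2}

We use the cone construction of \citet{BM03} and \citet{WMB22}, with correlation length one. Let $\cW$ be Gaussian white noise on $\R\times(0,\infty)$. For $0<\gamma^2<2$, $0\le H\le1/8$ and $0<\ell\le1$, put
\[
\omega_\ell(t)=\gamma\sqrt{1-2H}\int\1\{y>\ell,\ |x-t|<(y\wedge1)/2\}\,y^{H-1}\,\cW(dx,dy).
\]
Its variance is $v_\ell=\gamma^2+\gamma^2(1-2H)\int_\ell^1y^{2H-1}dy$. As $\ell\to0$, it converges to a stationary Gaussian field $\omega$ with covariance
\begin{equation}\label{cov}
K(t)=\gamma^2\int_{|t|\wedge1}^1y^{2H-1}\,dy .
\end{equation}
The measure $M$ is the almost sure weak limit of $\exp(\omega_\ell(t)-v_\ell/2)\,dt$. If $H>0$, then $\omega$ has the increments of a fractional Brownian motion on $[0,1]$, and $\Lambda(dt)=\sigma_t^2dt$ with $\log\sigma_t^2=S_t+\omega(t)-K(0)/2$. If $H=0$, then $K(t)=\gamma^2\log_+(1/|t|)$ and $M$ is a singular measure.

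\begin{ass}\label{ass:vol}
The parameter $\gamma$ is fixed and $H=H_n$ satisfies $H_n\log n\to c\in[0,\infty)$. The process $S$ is c\`adl\`ag and does not depend on $n$.
\end{ass}

\begin{ass}\label{ass:price}
For each $n$ there is a filtration $(\mathcal F_t)$ in which $X^c$ is a continuous local martingale with $X_0^c=0$ and \eqref{clock} holds. The process $A$ is adapted and c\`adl\`ag. Its variation measure satisfies $\E[\|A\|((s,t])\mid\mathcal F_s]\le K_A(t-s)$, with $K_A$ independent of $n$.
\end{ass}

\begin{ass}\label{ass:noise}
For every $q\ge2$ there is $K_q$ such that $\E|\varepsilon_a+\dots+\varepsilon_{a+k-1}|^q\le K_qk^{q/2}$ for all $a$, $k$ and $n$.
\end{ass}

No independence is assumed here. Assumption \ref{ass:price} allows any leverage, a bounded drift and jumps of finite variation. Assumption \ref{ass:noise} holds for centred i.i.d.\ noise with all moments, as in \citet{BM19}. It also permits dependent, heteroskedastic and endogenous noise.

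\begin{hypo}
The process $S$ is continuous.
\end{hypo}
\begin{alt}
There is a random time $\theta\in(0,1)$, independent of $\cW$, with $\Delta S_\theta=S_\theta-S_{\theta-}\ne0$.
\end{alt}

The hypothesis imposes no modulus of continuity. Under the alternative, $\theta$ may be deterministic or an atom of a Poisson measure independent of $\cW$. The size of the jump and the rest of $S$ may depend on $\cW$ in any way.

The impossibility results hold already in the following submodel.

\begin{ass}\label{ass:sub}
The process $S$ is an It\^o semimartingale,
\[
S_t=S_0+\int_0^tb_s\,ds+\int_0^t\varsigma_s\,dW_s+(\beta\1_{\{|\beta|\le1\}})\star(\mu-ds\otimes\lambda)_t+(\beta\1_{\{|\beta|>1\}})\star\mu_t ,
\]
where $\mu$ is a Poisson measure with intensity $ds\otimes\lambda(dz)$. The processes $b$, $\varsigma$ and $\sup_z|\beta(\cdot,z)|/\bar\beta(z)$ are locally bounded, for a function $\bar\beta$ with $\int(1\wedge\bar\beta^2)\,d\lambda<\infty$. The price is $X_t=B_{\Lambda([0,t])}$ for a Brownian motion $B$, and the $\varepsilon_i$ are i.i.d.\ $N(0,\eta^2)$ with $\eta>0$. The filtration of $S$, and $\cW$, $B$ and $(\varepsilon_i)$, are mutually independent.
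\end{ass}

We write $\P_0$ for this submodel with $S\equiv0$. We also set
\[
\psi(u)=u+\frac{\gamma^2}2\int_0^ue^{-2cs}ds,\qquad D(u)=\int_0^ue^{2cs}ds .
\]
Then \eqref{critical} reads $u_*+\psi(u_*)=1$ and $\delta_*^2=2\pi^2\gamma^2u_*/D(u_*)$. Note that $1/3<u_*<1/2$.

\section{The statistical methods}\label{sec:3}

The procedure has one tuning parameter $\rho>0$. Throughout,
\[
L=\log n,\qquad m=\lceil e^{\sqrt L}\rceil,\qquad N=\lceil L^6\rceil,\qquad p=\lceil L\rceil .
\]

\subsection{Local averages of the log-variance}

We start from pre-averaged returns as in \citet{JLMPV09},
\[
\bar Y_{a,k}=\frac1k\sum_{i=0}^{k-1}\big(Y_{(a+k+i)/n}-Y_{(a+i)/n}\big).
\]
For $j\ge0$ and $k=2^j$, a \emph{block} of level $j$ is an interval $I=(a/n,(a+mk)/n]\subset[0,1]$ with integer $a$. Put
\[
Q_I=\sum_{i=0}^{m-2}\bar Y_{a+ik,k}^2,\qquad T_I=n^{3\rho^2}\Big(|I|^2+\frac1{n|I|}\Big).
\]
The floor $T_I$ exceeds the usual contribution of $A$ and of the noise to $Q_I$. A \emph{cell} of level $j$ is a union $J$ of $N$ consecutive blocks of that level. Its length is $b_j=Nm2^j/n$. We define
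\[
\hat\omega(J)=\frac1N\sum_{I\subset J}\log(Q_I\vee n^{-1}),
\]
where the sum runs over these $N$ blocks. The cell is \emph{resolved} if at most $L^4$ of them have $Q_I<T_I$. This check is needed because the finest visible scale varies with the location by powers of $n$.

For $u\in\{1/8,1/4\}$, take the level with $n^{-u}/2<b_j\le n^{-u}$ and the consecutive cells $J_i=((i-1)b_j,ib_j]\subset[0,1]$. Let $\hat s_u$ be the sample median of $|\hat\omega(J_{i+1})-\hat\omega(J_i)|$, divided by $\Phi^{-1}(3/4)\sqrt{4\log2}$, where $\Phi$ is the normal distribution function. We estimate the parameters by
\[
\hat\gamma=\hat s_{1/8}^2/\hat s_{1/4},\qquad \hat H=L^{-2}\big\lfloor8L\log_+(\hat s_{1/8}/\hat s_{1/4})\big\rfloor .
\]

\subsection{The multiscale test}

Let $r_j=pb_j$, and let $\bar\jmath$ be the largest level with $2r_{\bar\jmath}\le n^{-\rho}$. For $p\le i<2p$ put
\[
J^+_{l,i}(t)=(t+ib_l,\,t+(i+1)b_l],\qquad J^-_{l,i}(t)=(t-(i+1)b_l,\,t-ib_l],
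\]
and $w_{l,i}=\int_{ib_l}^{(i+1)b_l}r^{-1-2\hat H}dr$. For levels $j$ with $r_j\le n^{-1/4}$ and for $t\in r_j\Z\cap[n^{-\rho},1-n^{-\rho}]$, define
\begin{equation}\label{stat}
\hat\Delta_j(t)=\frac1{D_j}\sum_{l=j}^{\bar\jmath}\sum_{i=p}^{2p-1}w_{l,i}\big\{\hat\omega(J_{l,i}^+(t))-\hat\omega(J_{l,i}^-(t))\big\},
\qquad D_j=\int_{r_j}^{2r_{\bar\jmath}}r^{-1-2\hat H}dr .
\end{equation}
The weights $w_{l,i}/D_j$ sum to one. Let $\hat\Theta_n$ be the set of all $t$ such that, for some such $j$, every cell in \eqref{stat} is resolved and
\begin{equation}\label{rule}
|\hat\Delta_j(t)|>\pi\hat\gamma\sqrt{2\log(1/r_j)/D_j}+\rho .
\end{equation}
If one of the quantities is undefined, set $\hat\Theta_n=\emptyset$. The test is $\hat\Psi_n=\1\{\hat\Theta_n\neq\emptyset\}$.

\section{Asymptotic theory}\label{sec:4}

\subsection{The critical jump size}

For $0<\rho<\min\{1/12,(2-\gamma^2)/6\}$, which we assume from now on, let
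\[
\delta_\rho=\pi\gamma\Big(\frac{2(u_*-\rho)}{D(u_*-\rho)-D(\rho)}\Big)^{1/2}+\rho .
\]
Clearly $\delta_\rho\to\delta_*$ as $\rho\to0$.

\begin{theo}\label{thm:upper}
Grant Assumptions \ref{ass:vol}--\ref{ass:noise}. Under the hypothesis, $\P(\hat\Psi_n=1)\to0$. Under the alternative,
\[
\P\big(\hat\Psi_n=0,\ |\Delta S_\theta|>\delta_\rho\big)\to0 .
\]
\end{theo}

Thus any prescribed size above $\delta_*$ is detected if $\rho$ is small enough. For the converse, let
\[
\Omega_<=\Big\{\sup_{0<t\le1}|\Delta S_t|<\delta_*\Big\}.
\]

\begin{theo}\label{thm:lower}
Grant Assumptions \ref{ass:vol} and \ref{ass:sub}. Let $\Psi_n$ be any tests based on $(Y_{i/n})$, possibly depending on $\gamma$, $H$, $\eta$ and the law of $S$. If $\P_0(\Psi_n=1)\to0$, then
\[
\P\big(\{\Psi_n=1\}\cap\Omega_<\big)\to0 .
\]
\end{theo}

In particular, if $\P(\Omega_<)=1$, the laws of the data are contiguous to the null laws. For $H=0$ the obstruction is already present in the measure $\Lambda$.

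\begin{theo}\label{thm:cont}
Let $H=0$, so that $\delta_*=\sqrt2\,\pi\gamma$, and grant Assumption \ref{ass:sub}. Regard $\Lambda$ and $M$ as random measures on $[0,1]$. Then
\[
\P(\{\Lambda\in\cdot\}\cap\Omega_<)\ll\P(M\in\cdot),\qquad
\P(\{\Lambda\in\cdot\}\cap\Omega_<^c)\perp\P(M\in\cdot).
\]
\end{theo}

\begin{rem}
Detection means here that both error probabilities tend to zero. A test of fixed positive level may retain some power below $\delta_*$. Theorem \ref{thm:cont} includes jumps of size exactly $\delta_*$, whereas our results for discrete observations leave that case open. We do not address the conjecture of \citet{BM19} for a fixed positive exponent.
\end{rem}

\subsection{Key ideas of the proofs}

Near a typical time, an interval of length $n^{-u}$ has mass $n^{-\psi(u)+o(1)}$. The noise averaged over it has variance of order $n^{u-1}$. The two balance at $u=u_*$, so the field $\omega+S$ is visible down to the scale $h=n^{-u_*}$.

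Adjacent averages of $\omega$ differ by an amount of order one at every visible scale. A bounded jump is therefore lost in a maximum over blocks of a single length, and evidence has to be added over all scales. The weights in \eqref{stat} give a jump of size $\delta$ the squared signal-to-noise ratio $\delta^2D(u_*)L/(\pi\gamma)^2$. Searching $1/h$ locations costs $2u_*L$. Equating the two gives \eqref{critical}.

For the lower bound, we smooth $S$ below the visible scale. It then becomes a random Cameron--Martin shift of $\omega$. The likelihood ratio is an average over an independent copy $S'$ of $S$. We split this average according to the distances between the large jumps of $S$ and $S'$, and bound a fractional moment of each part. The bounds are summable if the jumps are smaller than $\delta_*$.

\subsection{Estimation of the change point}

\begin{prop}\label{prop:cp}
Grant Assumptions \ref{ass:vol}--\ref{ass:noise}, and let $\theta\in(0,1)$ be independent of $\cW$.
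\begin{enumerate}
\item[(a)] With probability tending to one, every point of $\hat\Theta_n$ is within $n^{-\rho}$ of a time $s$ with $|\Delta S_s|>\rho/8$.
\item[(b)] $\P\big(|\Delta S_\theta|>\delta_\rho,\ \dist(\theta,\hat\Theta_n)>n^{-1/4}\big)\to0$.
\item[(c)] If $n^{-1/4}/2<r_j\le n^{-1/4}$ and $t_n\in r_j\Z$ is nearest to $\theta$, then $\hat\Delta_j(t_n)\to\Delta S_\theta$ in probability.
\item[(d)] Under Assumption \ref{ass:sub}, for all estimators $\hat\theta_n$, all $x_n\to0$ and all $\delta_0>0$,
\[
\P\big(\Omega_<\cap\{|\hat\theta_n-s|\le x_n\text{ for some }s\text{ with }|\Delta S_s|>\delta_0\}\big)\to0 .
\]
\end{enumerate}
\end{prop}

If $S$ has one jump and its size exceeds $\delta_\rho$, then $\min\hat\Theta_n$ estimates its time consistently, by (a) and (b). By (c), a jump of any size can be measured when its time is known. The threshold is caused by the search for the time.

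\section{Numerical values of the threshold}\label{sec:5}

The table evaluates \eqref{critical} for two intermittency values used in the examples of \citet{WMB22}. In brackets is the corresponding factor $e^{\delta_*/2}$ for the volatility. For $n=30{,}000$, the indices $H=0.05$ and $H=0.1$ correspond roughly to $c=0.5$ and $c=1$.

\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $c=0$ & $c=0.5$ & $c=1$ & $c=2$\\
\midrule
$\gamma^2=0.03$ & 0.77 (1.47) & 0.68 (1.40) & 0.59 (1.34) & 0.43 (1.24)\\
$\gamma^2=0.08$ & 1.26 (1.87) & 1.11 (1.74) & 0.96 (1.62) & 0.71 (1.42)\\
\bottomrule
\end{tabular}
\end{center}

These are limits as $\log n\to\infty$, and we make no claim about their finite-sample accuracy. The block sizes in Section \ref{sec:3} are chosen for the proofs and are too large for realistic samples. We report no simulations.

\section{Proofs}\label{sec:6}

Constants $C$ do not depend on $n$ and may change from line to line. All statements are for large $n$, and ``w.h.p.'' means with probability tending to one.

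\subsection{Preliminaries}

We use two published facts; see \citet{Kah85}, \citet{RV10} and \citet[Section 2]{RhV14}.
\begin{enumerate}
\item[(K1)] For $H=0$ and $\gamma^2<2$, the measure $M$ has no atoms, $\E M(dt)=dt$, and $\E M([0,1])^q<\infty$ for every real $q<2/\gamma^2$.
\item[(K2)] For a centred continuous Gaussian field $\xi$ on a compact interval and $q\notin(0,1)$, the moment $\E(\int e^{\xi(t)-\var\xi(t)/2}dt)^q$ does not decrease if the covariance of $\xi$ is increased pointwise.
\end{enumerate}

Let $M^\ell$ be the measure constructed like $M$ from the layers $y\le\ell$ of $\cW$. Then
\begin{equation}\label{split}
M(dt)=e^{\omega_\ell(t)-v_\ell/2}M^\ell(dt).
\end{equation}
The measure $M^\ell$ is stationary, and its restrictions to sets at mutual distance at least $\ell$ are independent. The covariance of $\omega-\omega_\ell$ lies between $0$ and $\gamma^2\log_+(\ell/|t|)$. On an interval $I$ with $|I|\le\ell$, it is thus dominated by that of the rescaled $H=0$ field plus an independent $N(0,\gamma^2\log(\ell/|I|))$ constant. The same holds with a common lower cutoff on $y$. By (K1), (K2) and passage to the limit,
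\begin{equation}\label{mom}
\E\big(M^\ell(I)/|I|\big)^q\le C_q(\ell/|I|)^{\gamma^2q(q-1)/2}\qquad\text{for }q<0\text{ and for }1\le q<2/\gamma^2 .
\end{equation}
Since $\E(\omega_\ell(t)-\omega_\ell(s))^2\le2\gamma^2|t-s|/\ell$, Gaussian chaining gives
\begin{equation}\label{osc}
\P\big(\osc_I\omega_\ell>x\sqrt{|I|/\ell}\big)\le Ce^{-x^2/C}.
\end{equation}

\begin{lem}\label{lem:mass}
For $x>0$, $n\ge n_0(x)$ and every interval with $|I|=n^{-u}$, $0\le u\le1$,
\[
\P\big(|\log M(I)+\psi(u)L|>xL\big)\le Cn^{-(x\wedge x^2)/C},
\]
where $C$ does not depend on $x$.
\end{lem}
\begin{proof}
Take $\ell=|I|$ in \eqref{split}. Uniformly in $u$, we have $\log|I|-v_\ell/2=-(\psi(u)+o(1))L$. The rest of $\log M(I)$ is bounded in modulus by $\sup_I|\omega_\ell|+|\log(M^\ell(I)/|I|)|$. The first term has Gaussian tails with variance parameter $CL$, by \eqref{osc} and $v_\ell\le CL$. The second has exponential tails, by \eqref{mom} with $q=\pm1$.
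\end{proof}

\begin{lem}\label{lem:var}
There are constants $\mathfrak k_H\to\mathfrak k_0=\pi^2$ as $H\to0$ such that, for bounded $w$ with compact support in $(0,1/2]$,
\[
\var\int w(r)\{\omega(t+r)-\omega(t-r)\}\,dr\le\gamma^2\mathfrak k_H\int w(r)^2r^{1+2H}dr .
\]
\end{lem}
\begin{proof}
The terms in braces at $r=e^{-x}$ and $s=e^{-x'}$ have covariance
\begin{equation}\label{lamperti}
0\le2\gamma^2\int_{|r-s|}^{r+s}y^{2H-1}dy\le2\gamma^2(rs)^H\Big(2\cosh\frac{x-x'}2\Big)^{2H}\log\coth\frac{|x-x'|}2 ,
\end{equation}
with equality on the right for $H=0$. Young's inequality in the variable $x$ gives the claim with $\mathfrak k_H=2\int_\R(2\cosh(x/2))^{2H}\log\coth(|x|/2)\,dx$. Finally, $\int_0^\infty\log\coth(x/2)\,dx=2\sum_{k\text{ odd}}k^{-2}=\pi^2/4$, and dominated convergence applies.
\end{proof}

\subsection{Uniform reconstruction of the field}

We have $\bar X_{a,k}=\int g_{a,k}\,dX$ with $g_{a,k}(s)=k^{-1}\sum_{i<k}\1\{a+i<ns\le a+k+i\}$. For a block $I$ write $g_i=g_{a+ik,k}$, $0\le i\le m-2$. Each $g_i$ is supported in a window $I_i\subset I$ of length $2|I|/m$. At most two of the $g_i$ are nonzero at any point. Their sum is at most one, and equals one on the middle half $I'$ of $I$. Hence $G_I=\sum_ig_i^2$ satisfies $\frac12\1_{I'}\le G_I\le\1_I$. Put
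\[
V_I=\int G_I\,d\Lambda,\qquad \tilde\omega(J)=\frac1N\sum_{I\subset J}\log V_I,\qquad \bar\omega(J)=\frac1{|J|}\int_J\omega .
\]
Maxima below run over all cells with $|J|\le n^{-\rho}$, or over their blocks or windows. There are at most $2nL$ of each.

\begin{prop}\label{prop:rec}
Grant Assumptions \ref{ass:vol}--\ref{ass:noise}. There are constants $a_{n,j}$, depending only on $n$, $\gamma$, $H$ and the level $j$, and random $s_J\in[\inf_JS,\sup_JS]$, with the following properties.
\begin{enumerate}
\item[(i)] $\max_J|\tilde\omega(J)-a_{n,j}-\bar\omega(J)-s_J|\to0$ in probability.
\item[(ii)] $\max_{J\text{ resolved}}|\hat\omega(J)-\tilde\omega(J)|\to0$ in probability.
\item[(iii)] For cells with $|J|\ge n^{-(u_*-\rho)}/L^2$ there are events $E_J\in\sigma(\cW)$ with $\P(E_J^c)\le n^{-1/C}$. W.h.p., every such cell for which $E_J$ occurs is resolved.
\end{enumerate}
\end{prop}

\begin{proof}
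\emph{Step 1: proof of (i).} For a block $I$ take $\ell=L^2|I|$ and $R_I=\log(|I|^{-1}\int G_I\,dM^\ell)$. By \eqref{osc}, w.h.p.\ $\osc_I\omega_\ell\le CL^{-1/2}$ for all blocks. Then \eqref{split} gives
\[
\log V_I=\log|I|-\frac{v_\ell}2+\frac1{|I|}\int_I\omega_\ell+R_I+s_I+O(L^{-1/2}),\qquad s_I\in[\inf_IS,\sup_IS].
\]
By \eqref{mom}, $\E e^{R_I}\le1$ and $\E e^{-R_I}\le CL^4$. So $R_I$ has subexponential norm at most $C\log L$. Split the blocks of a cell into residue classes modulo $\lceil L^2\rceil+1$. Each class has between $L^4/2$ and $2L^4$ members, and its $R_I$ are i.i.d. By Bernstein's inequality and a union bound, w.h.p.\ all class averages are within $CL^{-3/2}\log L$ of $\E R_I$.

The average of $\omega-\omega_\ell$ over $J$ is normal with variance at most $2\gamma^2\ell/|J|\le4L^{-4}$. It is therefore uniformly $o_\P(1)$. This proves (i), with $a_{n,j}=\log|I|-v_\ell/2+\E R_I$ and $s_J$ the average of the $s_I$.

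\emph{Step 2: exceptional blocks.} Call $I$ \emph{concentrated} if $\max_iM^\ell(I_i)>L^{-4}\int G_I\,dM^\ell$. Fix $q\in(1,2/\gamma^2)$. By \eqref{mom}, the probability of this event is at most
\[
\P(e^{R_I}<L^{-10})+m\,\P\big(M^\ell(I_0)>L^{-14}|I|\big)\le CL^{-6}+L^Cm^{-(q-1)(1-\gamma^2q/2)}\le L^{-5}.
\]
By independence, a class contains $L$ or more concentrated blocks with probability at most $(2/L)^L$.

Call $I$ \emph{contaminated} if $\|A\|(I)>n^{\rho^2}|I|$. By Assumption \ref{ass:price} and successive conditioning, a cell contains $k_0$ or more such blocks with probability at most $(NK_An^{-\rho^2})^{k_0}$. Fix $k_0>2/\rho^2$. Call a block \emph{exceptional} if it is concentrated or contaminated. We conclude that w.h.p.\ every cell has at most $3L^3$ exceptional blocks.

\emph{Step 3: the other blocks.} Write $Q_I(\cdot)$ for $Q_I$ computed from one component of $Y$. By Assumption \ref{ass:noise} with a large moment, w.h.p.\ $|\bar\varepsilon_{a,k}|\le n^{\rho^2}k^{-1/2}$ for all windows. Then $Q_I(\varepsilon)\le m^2n^{2\rho^2}/(n|I|)=o(T_I)$. On uncontaminated blocks, $Q_I(A)\le\|A\|(I)^2=o(T_I)$.

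We have $\Lambda([0,1])=O_\P(1)$, and hence $\sup|X^c|=O_\P(1)$. Together with Lemma \ref{lem:mass} for a large $x$, this shows that for some $C_1$, w.h.p.
\begin{equation}\label{crude}
n^{-C_1}\le V_I\le L\quad\text{and}\quad Q_I\le n\qquad\text{for all blocks.}
\end{equation}
Let $\xi$ be a continuous local martingale starting at zero. Apply the exponential inequality on dyadic ranges of $\langle\xi\rangle_1$. Outside an event of probability $n^{-3}$,
\[
\langle\xi\rangle_1\le n\quad\Longrightarrow\quad\sup_{s\le1}\xi_s^2\le CL\big(\langle\xi\rangle_1+n^{-2C_1-1}\big).
\]
Use this first for $\xi_i=\int_0^\cdot g_i\,dX^c$, whose brackets $V_{I,i}=\int g_i^2d\Lambda$ sum to $V_I$. Use it next for $2\int_0^\cdot\sum_i\xi_ig_i\,dX^c$. This martingale has terminal value $Q_I(X^c)-V_I$ and bracket at most $8\sum_iV_{I,i}\sup\xi_i^2$. We obtain, w.h.p.\ for all blocks,
\[
\big(Q_I(X^c)/V_I-1\big)^2\le CL^2\big(\max_iV_{I,i}/V_I+n^{-1}\big).
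\]
If $I$ is not concentrated, then $\max_iV_{I,i}/V_I\le L^{-4}\exp(\osc_{[0,1]}S+\osc_I\omega_\ell)$. Since $\sqrt{Q_I(\cdot)}$ is a seminorm, it follows that
\begin{equation}\label{approx}
|\sqrt{Q_I}-\sqrt{V_I}|\le o_\P(1)\big(\sqrt{V_I}+\sqrt{T_I}\big),
\end{equation}
uniformly over nonexceptional blocks.

\emph{Step 4: proof of (ii) and (iii).} On nonexceptional blocks with $Q_I\ge T_I$, we have $Q_I>1/n$, and \eqref{approx} gives $\log Q_I-\log V_I=o_\P(1)$ uniformly. A resolved cell has at most $L^4+3L^3$ other blocks. By \eqref{crude}, each contributes $O(L/N)$ to $\hat\omega(J)-\tilde\omega(J)$. This proves (ii).

The blocks of the cells in (iii) have length $n^{-u}$ with $\rho\le u\le u_*-\rho+o(1)$. For these,
\[
2u-\psi(u)\ge\rho(1-\gamma^2/2),\qquad 1-u-\psi(u)\ge2\rho-o(1).
\]
Hence $n^{-\psi(u)}\ge\frac12n^{3x}T_I$, where $3x=\rho(1-\gamma^2/2)-3\rho^2>0$. Let $E_J$ be the event that $M(I')\ge n^xT_I$ for all blocks of $J$. Lemma \ref{lem:mass} gives the bound on $\P(E_J^c)$. On $E_J$ we have $V_I\ge\frac12e^{\inf S}n^xT_I$. By \eqref{approx}, w.h.p.\ only exceptional blocks of such cells can have $Q_I<T_I$.
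\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} and of Proposition \ref{prop:cp}(a)--(c)}

The theorem follows from parts (a) and (b).

\emph{Step 1: the parameters.} Let $J_i$ be the cells defining $\hat s_u$, of length $b$, and let $d_i=\bar\omega(J_{i+1})-\bar\omega(J_i)$. With $e_0=\1_{(1,2]}-\1_{(0,1]}$, formula \eqref{cov} gives
\[
\cov(d_i,d_{i+k})=\gamma^2b^{2H}\iint e_0(x)e_0(x')\int_{|k+x-x'|}^1y^{2H-1}dy\,dx\,dx' .
\]
For $k=0$ this tends to $4\log2\cdot\gamma^2e^{-2cu}$. For $k\ge3$ it is $O(k^{2H-2})$, since $\int e_0=0$. The covariance of two indicator functions of jointly normal variables is at most the modulus of their correlation. So the empirical distribution function of the $|d_i|$ converges in probability to that of $|N(0,4\log2\cdot\gamma^2e^{-2cu})|$.

By Proposition \ref{prop:rec}(iii), the fraction of unresolved cells is $o_\P(1)$. For each $x>0$, only $O_\P(1)$ of the differences $|s_{J_{i+1}}-s_{J_i}|$ exceed $x$, because $S$ is c\`adl\`ag. Parts (i) and (ii) of that proposition now give $\hat s_u\to\gamma e^{-cu}$. Hence $\hat\gamma\to\gamma$ and $L\hat H\to c$ in probability. There is thus a sequence $\zeta_n\to0$ such that w.h.p.\ $\hat H$ belongs to
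\[
\mathcal H_n=\{H'\in L^{-2}\Z:\ H'\ge0,\ L|H'-H|\le\zeta_n\}.
\]
This deterministic set has $O(L)$ elements.

\emph{Step 2: decomposition.} For $H'\in\mathcal H_n$, define $\Gamma_j(t,H')$ and $D_j(H')$ by \eqref{stat}, with $(\bar\omega,H')$ in place of $(\hat\omega,\hat H)$. The constants $a_{n,l}$ cancel in \eqref{stat}. Uniformly over all $(j,t)$ whose cells are resolved, Proposition \ref{prop:rec} therefore gives
\begin{equation}\label{dec}
\hat\Delta_j(t)=\Gamma_j(t,\hat H)+\Sigma_j(t)+o_\P(1),
\end{equation}
where $\Sigma_j(t)$ is a convex combination of the differences $s_{J^+_{l,i}(t)}-s_{J^-_{l,i}(t)}$. On $(ib_l,(i+1)b_l]$ we have $w_{l,i}/b_l=(1+O(1/L))r^{-1-2H'}$. Also $r^{H-H'}\to1$ uniformly for $1/n\le r\le1$. Lemma \ref{lem:var} yields, uniformly,
\begin{equation}\label{varG}
\var\Gamma_j(t,H')\le\frac{\pi^2\gamma^2+o(1)}{D_j(H')},\qquad D_j(H')\ge\frac L7 .
\end{equation}

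\emph{Step 3: proof of (a).} The numbers $\pi\gamma\{2\log(1/r_j)/D_j(H')\}^{1/2}$ are bounded. By \eqref{varG}, the probability that $|\Gamma_j(t,H')|$ exceeds this number by $\rho/2$ is at most $2r_j^{1+1/C}$. The sum of these bounds over $t$, $j$ and $H'$ tends to zero, because $r_j\le n^{-1/4}$. By \eqref{rule} and \eqref{dec}, w.h.p.\ every $t\in\hat\Theta_n$ has $|\Sigma_j(t)|>\rho/4$ for some $j$. So $S$ oscillates by more than $\rho/4$ on $[t-n^{-\rho},t+n^{-\rho}]$. For a c\`adl\`ag path and large $n$, every such interval contains a jump larger than $\rho/8$.

\emph{Step 4: proof of (b) and (c).} Let $u\in\{1/4,u_*-\rho\}$. Take $j$ with $n^{-u}/2<r_j\le n^{-u}$, and let $t_n\in r_j\Z$ be nearest to $\theta$. Conditioning on $\theta$ does not change the law of $\cW$. By Proposition \ref{prop:rec}(iii), w.h.p.\ all $O(L^2)$ cells used at $(j,t_n)$ are resolved. By \eqref{varG}, $\max_{H'\in\mathcal H_n}|\Gamma_j(t_n,H')|=o_\P(1)$. The cells $J^+$ lie to the right of $\theta$ and the cells $J^-$ to its left, all within distance $2n^{-\rho}$. Hence $\Sigma_j(t_n)\to\Delta S_\theta$, and $\hat\Delta_j(t_n)\to\Delta S_\theta$ in probability. For $u=1/4$ this is (c). For $u=u_*-\rho$, the right side of \eqref{rule} tends to $\delta_\rho$ in probability, which gives (b). \qed

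\subsection{The likelihood ratio of a semimartingale shift}\label{sec:lr}

We now work under Assumptions \ref{ass:vol} and \ref{ass:sub}. The event $\Omega_<$ is the increasing union of the events $\{\sup|\Delta S|\le\delta\}$, $\delta<\delta_*$. On each of them, deleting the jumps larger than $\delta$ changes neither $S$ nor the data. We combine this with localization \citep[Section 4.4.1]{JP12}. For all claims concerning $\Omega_<$, we may then assume that
\begin{equation}\label{bounded}
S_0,\ b,\ \varsigma\text{ are bounded},\qquad|\beta(s,z)|\le\bar\beta(z)\le\delta<\delta_*,\qquad\int\bar\beta^2d\lambda<\infty .
\end{equation}
Choose $u\in(u_*,1)$ with $\delta^2D(u)<2\pi^2\gamma^2u$, and put $h=n^{-u}$ and $h'=n^{-3}$.

The field $\omega$ has spectral density
\[
f(\xi)=\int K(t)e^{-i\xi t}dt=2\gamma^2|\xi|^{-1-2H}\int_0^{|\xi|}y^{2H-1}\sin y\,dy .
\]
Since $y^{2H-1}$ decreases, the last integral lies in $[1/C,C]$ for $|\xi|\ge1$. It tends to $\pi/2$ as $(|\xi|,H)\to(\infty,0)$. On $[-1,1]$ the functions $f$, $1/f$ and $f'$ are bounded, uniformly in $H$.

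For $g,\tilde g\in C_c^\infty(\R)$ put $\langle g,\tilde g\rangle=(2\pi)^{-1}\int\hat g\,\overline{\hat{\tilde g}}/f$, with norm $\|\cdot\|$. Let $Z(g)=\int\omega\varphi$, where $\hat\varphi=\hat g/f$. The $Z(g)$ are Wiener integrals of $\cW$ with covariance $\langle g,\tilde g\rangle$. We take a jointly measurable version, by expanding in an orthonormal basis.

Tilting by $\exp(Z(g)-\|g\|^2/2)$ shifts $\omega_\ell$ by the function with Fourier transform $\hat gf_\ell/f$, where $f_\ell\uparrow f$ is the spectral density of $\omega_\ell$. This function tends to $g$ uniformly as $\ell\to0$. Consequently,
\begin{equation}\label{tilt}
\text{under the tilted measure, $M$ has the original law of $e^gM$.}
\end{equation}

Let $\chi$ vanish outside $[0,4]$, equal one on $[0,3]$ and be smooth on $(0,\infty)$. Let $\phi$ be a smooth even probability density supported in $[-1,1]$. Put $\phi_a=a^{-1}\phi(\cdot/a)$, $\chi_a=\chi*\phi_a$ and
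\[
k_{a,a'}(s)=\langle\chi_a,\chi_{a'}(\cdot-s)\rangle .
\]

\begin{lem}\label{lem:kernel}
There are $C_0$ and $\zeta>0$ such that for $a,a',r\in[h',1]$ with $a\le r$, and $s\ne0$,
\begin{gather}
|k_{1,a'}|\le C_0,\qquad|k_{a,a'}(s)|\le C_0\big(1+\log_+(1/|s|)\big),\label{k1}\\
|k_{a,a'}(s)-k_{r,a'}(s)|\le C_0\big(1+\log_+(r/|s|)\big),\label{k2}\\
\delta^2\|\chi_r\|^2\le2(1-\zeta)\log(1/r)+C\qquad\text{if }r\ge h.\label{k3}
\end{gather}
\end{lem}
\begin{proof}
With $\varrho=|\hat\chi|^2/f$ we have $k_{a,a'}(s)=(2\pi)^{-1}\int\varrho(\xi)\hat\phi(a\xi)\hat\phi(a'\xi)e^{i\xi s}d\xi$. The function $i\xi\hat\chi(\xi)-1$ is a Schwartz function. The formula for $f$ therefore gives
\[
\varrho(\xi)\le C(1+|\xi|)^{2H-1},\qquad|\varrho'(\xi)|\le C(1+|\xi|)^{4H-2},
\]
and $|\xi|^{1-2H}\varrho(\xi)\to1/(\pi\gamma^2)$ as $(|\xi|,H)\to(\infty,0)$. In particular $k_{1,a'}$ is bounded.

For $a\le\tilde a\le2a$, let $\vartheta(\xi)=\varrho(\xi)\{\hat\phi(a\xi)-\hat\phi(\tilde a\xi)\}\hat\phi(a'\xi)$. As $\phi$ is even, the term in braces and $\xi$ times its derivative are $O(|a\xi|^2\wedge|a\xi|^{-2})$. The derivative of $\hat\phi(a'\xi)$ is $O(1/|\xi|)$. Hence $\int|\vartheta|\le Ca^{-2H}$ and $\int|\vartheta'|\le Ca^{1-4H}$. Since $a^{-H}\le n^{3H}\le C$, integration by parts gives
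\[
|k_{a,a'}(s)-k_{\tilde a,a'}(s)|\le C(1\wedge a/|s|).
\]
Summing over dyadic scales gives \eqref{k2}. The case $r=1$ gives \eqref{k1}.

For every $\zeta_1>0$, the bounds and the limit for $\varrho$ show that
\[
\|\chi_r\|^2\le\frac{1+\zeta_1}{\pi^2\gamma^2}\int_0^{\log(1/r)}e^{2Hx}dx+C .
\]
The ratio of this integral to $\log(1/r)$ is largest at $r=h$, where it tends to $D(u)/u$. The choice of $u$ gives \eqref{k3}.
\end{proof}

Choose $q>2$ large and $\kappa\in(0,1)$ small, so that
\[
\zeta':=\kappa\Big(1-\frac2q-\frac{1-\zeta}{1-\kappa}\Big)>0 .
\]
Put $q_0=q(1+\delta)$, and fix any $\iota\in(0,1/4]$ with $8\iota q_0C_0\le1$. Let $\tau_1<\dots<\tau_\nu$ be the times of the atoms of $\mu$ in $[0,1]\times\{\bar\beta>\iota\}$. They form a Poisson process of finite rate $\lambda_\iota$, and we regard them as part of $S$. Write
\[
S=S_0+\sum_{i\le\nu}x_i\1_{[\tau_i,1]}+\check S,\qquad|x_i|\le\delta .
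\]
The process $\check S$ has bounded drift and diffusion coefficients, and compensated jumps bounded by $\bar\beta\wedge\iota$. For a deterministic bounded $F$, the exponential compensator of $\int F\,d\check S$ has density at most $C(|F|+F^2e^{\iota|F|})$. The exponential supermartingale thus gives
\begin{equation}\label{expo}
\E\exp\Big(\int_0^1F\,d\check S\Big)\le\exp\Big(C\int_0^1e^{2\iota|F(s)|}ds\Big).
\end{equation}
We replace $S$ by the function
\[
g_S=S_0\chi_1(\cdot+1)+\sum_{i\le\nu}x_i\chi_h(\cdot-\tau_i)+\int_0^1\chi_{h'}(\cdot-s)\,d\check S_s\ \in C_c^\infty(\R).
\]
Integrals of smooth functions against $\check S$ are defined pathwise, by integration by parts. Extend $\check S$ constantly outside $[0,1]$. On $[0,1]$ we then have $|g_S|\le|S_0|+\nu\delta+\sup|\check S|$ and
\begin{equation}\label{gS}
|g_S(t)-S_t|\le\delta\sum_{i\le\nu}\1\{|t-\tau_i|\le h\}+|\check S*\phi_{h'}(t)-\check S_t| .
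\end{equation}

Let $\Q_n$ have density $\exp(Z(g_S)-\|g_S\|^2/2)$ with respect to $\P$. It leaves the law of $S$ unchanged. By \eqref{tilt}, the $\Q_n$-law of $(S,M)$ is the $\P$-law of $(S,e^{g_S}M)$. On $\sigma(\cW,B,\varepsilon)$, the density of $\Q_n$ is
\[
\cL_n=\E'\exp\big(Z(g_{S'})-\|g_{S'}\|^2/2\big),
\]
where $\E'$ integrates over an independent copy $S'$ of $S$. Let $\cL_n(x)$ be the same expectation restricted to the event that $|\tau_i-\tau'_j|\le x$ for some $i,j$.

\begin{prop}\label{prop:lr}
Under $\Q_n$, the sequence $\cL_n$ is tight, and $\cL_n(x_n)\to0$ in probability whenever $x_n\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: a good event for $S$.} For $a\in\{h',h,1\}$ let
\[
U_a(s)=S_0k_{1,a}(s+1)+\int_0^1k_{h',a}(s-v)\,d\check S_v .
\]
By \eqref{k1}, \eqref{expo} and the choice of $\iota$, we have $\E e^{q_0|U_a(s)|}\le C$ for all $s$. For $0<d<1$, let $\mathcal G_d$ be the event that $\nu\le1/d$, that the $\tau_i$ are at least $d$ apart, and that
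\[
|U_1(-1)|+\int_0^1\big(e^{q_0|U_h(s)|}+e^{q_0|U_{h'}(s)|}\big)ds\le1/d .
\]
Then $\limsup_n\P(\mathcal G_d^c)\to0$ as $d\to0$. Fix $d$ and a realization of $S$ in $\mathcal G_d$, and let $h<d/8$. The constants $C_d$ below do not depend on this realization.

\emph{Step 2: a partition for $S'$.} Let $\mathcal R=\{h,2h,4h,\dots\}\cap(0,d/4]$. Let $r_i$ be the smallest $r\in\mathcal R$ such that some $\tau_j'$ is within $r$ of $\tau_i$. If there is none, put $r_i=\max\mathcal R$. For $\br\in\mathcal R^\nu$, let $\mathcal C_\br$ be the event that $(r_1,\dots,r_\nu)=\br$. The intervals $[\tau_i-r_i,\tau_i+r_i]$ are disjoint, and $\max\mathcal R>d/8$. By the Poisson property,
\begin{equation}\label{cellprob}
\P'(\mathcal C_\br)\le C_d\prod_ir_i .
\end{equation}
Put $w_\br=\sum_ix_i\chi_{r_i}(\cdot-\tau_i)$. By \eqref{k3}, and by \eqref{k1} for the cross terms,
\begin{equation}\label{wnorm}
\|w_\br\|^2\le2(1-\zeta)\sum_i\log(1/r_i)+C_d .
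\end{equation}

\emph{Step 3: a fractional moment.} Let $\cL_\br$ be the part of $\cL_n$ coming from $\mathcal C_\br$. Under $\Q_n$ and given $S$, we have $Z(g)=Z^0(g)+\langle g_S,g\rangle$, where $Z^0$ has the original law of $Z$. H\"older's inequality and the Gaussian Laplace transform give
\begin{align}
\E_{\Q_n}[\cL_\br^\kappa\mid S]&\le\E_{\Q_n}\big[\cL_\br e^{-Z^0(w_\br)}\mid S\big]^\kappa\;\E_{\Q_n}\big[e^{\kappa Z^0(w_\br)/(1-\kappa)}\mid S\big]^{1-\kappa}\notag\\
&=\E'\big[\1_{\mathcal C_\br}e^{\langle g_S-w_\br,\,g_{S'}\rangle}\big]^\kappa\exp\Big(\frac{\kappa\|w_\br\|^2}{2(1-\kappa)}\Big).\label{frac}
\end{align}

\emph{Step 4: the remaining inner product.} Let
\[
F_a(s)=\langle g_S-w_\br,\chi_a(\cdot-s)\rangle=U_a(s)+\sum_ix_i(k_{h,a}-k_{r_i,a})(s-\tau_i).
\]
Then
\[
\langle g_S-w_\br,g_{S'}\rangle=S_0'F_1(-1)+\sum_jx_j'F_h(\tau_j')+\int_0^1F_{h'}\,d\check S' .
\]
The first term is at most $C_d$.

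On $\mathcal C_\br$, for each $i$, either $r_i=h$ or $|\tau_j'-\tau_i|>r_i/2$ for all $j$. In the first case the $i$th summand of $F_h$ vanishes. In the second, \eqref{k2} bounds it at every $\tau_j'$. Thus $|F_h(\tau_j')|\le|U_h(\tau_j')|+C_d$. The exponential formula for Poisson processes gives
\[
\E'\Big[\1_{\mathcal C_\br}e^{q\sum_jx_j'F_h(\tau_j')}\Big]\le\exp\Big(\lambda_\iota\int_0^1e^{q\delta(|U_h(s)|+C_d)}ds\Big)\le C_d .
\]

Since the $\tau_i$ are separated, \eqref{k2} also gives
\[
|F_{h'}(s)|\le|U_{h'}(s)|+\delta C_0\log_+\big(1/\min_i|s-\tau_i|\big)+C_d .
\]
We have $4\iota q\le q_0$ and $4\iota q\delta C_0\le1/2$. The Cauchy--Schwarz inequality yields $\int_0^1e^{2\iota q|F_{h'}|}\le C_d$. By \eqref{expo}, $\E'\exp(q\int F_{h'}d\check S')\le C_d$.

H\"older's inequality now bounds the expectation $\E'[\cdots]$ in \eqref{frac} by $C_d\P'(\mathcal C_\br)^{1-2/q}$. With \eqref{cellprob} and \eqref{wnorm}, we obtain
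\[
\E_{\Q_n}[\cL_\br^\kappa\mid S]\le C_d\prod_ir_i^{\zeta'}.
\]

\emph{Step 5: summation.} The map $y\mapsto y^\kappa$ is subadditive and $\mathcal R$ is a geometric sequence. Hence $\E_{\Q_n}[\cL_n^\kappa\mid S]\le C_d$ on $\mathcal G_d$. For $x<d/8$, only vectors with $\min_ir_i\le h\vee2x$ contribute to $\cL_n(x)$. Hence $\E_{\Q_n}[\cL_n(x)^\kappa\mid S]\le C_d(h\vee2x)^{\zeta'}$ on $\mathcal G_d$. Apply Markov's inequality, and let $d\to0$ last.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and of Proposition \ref{prop:cp}(d)}

\emph{Step 1: the smoothing is invisible.} Let $Y^\circ$ be the observations generated with $e^{g_S}M$ in place of $\Lambda$. We show that the total variation distance between the laws of $(S,Y)$ and $(S,Y^\circ)$ tends to zero.

Put $e_s=(\1\{s\le i/n\})_{0\le i\le n}$. Given $(S,M)$, the vector $Y$ is centred normal with covariance $\Xi=\eta^2\mathrm{Id}+\int e_se_s^\top\Lambda(ds)$. Define $\Xi^\circ$ likewise for $Y^\circ$. By Pinsker's inequality, the conditional total variation distance is at most $C$ times the Frobenius norm of $\Xi^{-1/2}(\Xi^\circ-\Xi)\Xi^{-1/2}$. This norm is at most
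\begin{equation}\label{tv}
\int_0^1e_s^\top\Xi^{-1}e_s\,\big|e^{g_S(s)}-e^{S_s}\big|\,M(ds).
\end{equation}
We always have $e_s^\top\Xi^{-1}e_s\le(n+1)/\eta^2$. For an interval $I\ni s$, let $\bar e=\Lambda(I)^{-1}\int_Ie_v\Lambda(dv)$. Then $|e_s-\bar e|^2\le n|I|+1$. Also $(z^\top\bar e)^2\le z^\top\Xi z/\Lambda(I)$ for every $z$, so $\bar e^\top\Xi^{-1}\bar e\le1/\Lambda(I)$. Therefore
\[
e_s^\top\Xi^{-1}e_s\le2(n|I|+1)/\eta^2+2/\Lambda(I).
\]
Let $h_*=n^{-u_*}$. By \eqref{gS}, the integral \eqref{tv} is at most $O_\P(1)$ times
\[
\sum_{i\le\nu}M([\tau_i-h,\tau_i+h])\Big(nh_*+\frac1{M([\tau_i-h_*,\tau_i+h_*])}\Big)+n\int_0^1|\check S*\phi_{h'}-\check S|\,dM .
\]
The $\tau_i$ are independent of $M$, and $nh_*=n^{\psi(u_*)}$. By Lemma \ref{lem:mass}, each summand is $n^{\psi(u_*)-\psi(u)+o_\P(1)}$, which tends to zero. The last term has expectation at most $Cn\sqrt{h'}\to0$. Bounded convergence completes this step.

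It therefore suffices to prove both claims for $Y^\circ$. Equivalently, we may work under $\Q_n$ with data generated from the clock $M$. These data are a function of $(\cW,B,\varepsilon)$, and under $\P$ they have the null law.

\emph{Step 2: testing.} For every $x>0$,
\[
\Q_n(\Psi_n=1)\le\Q_n(\cL_n>x)+x\,\P_0(\Psi_n=1).
\]
Let $n\to\infty$ and then $x\to\infty$. Proposition \ref{prop:lr} gives Theorem \ref{thm:lower}.

\emph{Step 3: estimation.} Take $\iota\le\delta_0$, so that all jumps larger than $\delta_0$ occur at the $\tau_i$. Let $E_n$ be the event that $\hat\theta_n$ is within $x_n$ of some $\tau_i$. Given $(\cW,B,\varepsilon)$, the $\Q_n$-law of $S$ has density $\exp(Z(g_S)-\|g_S\|^2/2)/\cL_n$ with respect to its original law. If $E_n$ holds for two conditionally independent draws of $S$, then two of their Poisson times are within $2x_n$ of each other. By Jensen's inequality,
\[
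\Q_n(E_n)^2\le\E_{\Q_n}\big[\Q_n(E_n\mid\cW,B,\varepsilon)^2\big]\le\E_{\Q_n}\big[\cL_n(2x_n)/\cL_n\big].
\]
The ratio is at most one, and $\Q_n(\cL_n<x)\le x$ for every $x>0$. By Proposition \ref{prop:lr}, the right side tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:cont}}

Take $H_n\equiv0$, so that $M$ does not depend on $n$.

\emph{Absolute continuity.} Assume \eqref{bounded}. By \eqref{gS}, $g_S\to S$ boundedly on $[0,1]$ outside a countable set. Since $M$ has no atoms, $e^{g_S}M\to\Lambda$ weakly, almost surely. For every weakly open set $O$ of measures and every $x>0$,
\[
\P(\Lambda\in O)\le\liminf_n\Q_n(M\in O)\le\limsup_n\Q_n(\cL_n>x)+x\,\P(M\in O).
\]
A null set for the law of $M$ is contained in open sets of arbitrarily small probability. By tightness of $\cL_n$, it is also null for the law of $\Lambda$.

\emph{Singularity.} Fix a dyadic $r_0\in(0,1/2)$. For $2^{-j}<r_0$ and $t\in2^{-j}\Z\cap[r_0,1-r_0]$, let
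\[
\varphi_{j,t}(s)=(s-t)^{-1}\1\{2^{-j}<|s-t|<r_0\}.
\]
Let $J_i$ be the cells defining $\hat s_{1/4}$, and let $l$ be their level. The sum $\sum_i(\tilde\omega(J_i)-a_{n,l})\int_{J_i}\varphi_{j,t}$ is a Borel function of $\Lambda$. By Proposition \ref{prop:rec}(i), it converges in probability to $\int\varphi_{j,t}(\omega+S)$, both for the given $S$ and for $S\equiv0$. Passing to a subsequence gives Borel functionals $\mathcal T_{j,t}$ with, almost surely,
\[
\mathcal T_{j,t}(M)=\int\varphi_{j,t}\,\omega,\qquad\mathcal T_{j,t}(\Lambda)=\int\varphi_{j,t}\,(\omega+S).
\]
Let $\mathcal N$ be the set of measures for which, for some $r_0$,
\[
\max_t|\mathcal T_{j,t}|>\delta_*j\log2+j^{1/4}\qquad\text{for infinitely many }j .
\]
By Lemma \ref{lem:var}, $\var\mathcal T_{j,t}(M)\le\pi^2\gamma^2j\log2$. For $M$ and given $j$, the displayed inequality therefore has probability at most $2\exp(-\delta_*j^{1/4}/(\pi\gamma)^2)$. By the Borel--Cantelli lemma, $\P(M\in\mathcal N)=0$.

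It remains to show that $\Lambda\in\mathcal N$ almost surely on $\Omega_<^c$. By localization we may assume \eqref{bounded}, now with an arbitrary finite $\delta$. Define the times $\tau_i$ with some $\iota<\delta_*$. On $\Omega_<^c$, one of them, say $\theta$, has $|\Delta S_\theta|\ge\delta_*$. We treat $\Delta S_\theta\ge\delta_*$, the other sign being symmetric. Extend $S$ constantly outside $[0,1]$ and put
\[
\varpi_s(r)=\sup_{0<v\le r}|S_{s+v}-S_s|+\sup_{0<v\le r}|S_{s-v}-S_{s-}| .
\]
Then $\E\sum_i\varpi_{\tau_i}(r)\le C\sqrt r$. For the first supremum, use Doob's inequality after the stopping time $\tau_i$. The second is predictable in $s$, so use the compensation formula and then Doob's inequality. It follows that $\int_0^1\varpi_\theta(r)\,dr/r<\infty$ almost surely.

Choose $r_0$ with $2r_0<\theta<1-2r_0$, and let $t_j\in2^{-j}\Z$ be nearest to $\theta$. The last bound gives
\[
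\int\varphi_{j,t_j}S=\Delta S_\theta\,j\log2+O(1)\ge\delta_*j\log2+O(1).
\]
Given $S$, the variable $\Gamma_j=\int\varphi_{j,t_j}\omega$ is centred normal. By the equality in \eqref{lamperti}, its variance is at least $j/C$ for large $j$. Hence $\P(\Gamma_j>j^{1/3}\mid S)\to1/2$, and the event $\{\limsup_j\Gamma_j/j^{1/4}=\infty\}$ has conditional probability at least $1/2$.

Each $\omega_\ell$ is H\"older continuous, so $\sup_j|\int\varphi_{j,t_j}\omega_\ell|<\infty$. Up to null sets, the event thus depends only on the layers $y\le\ell$ of $\cW$, for every $\ell$. By Kolmogorov's zero-one law it has conditional probability one. Hence $\Lambda\in\mathcal N$ almost surely on $\Omega_<^c$. \qed

\end{document}
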